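\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem*{thmA}{Theorem}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[The univalent Bloch-Landau constant]{The univalent Bloch-Landau constant, triangles of omitted values and forked slits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Univalent Bloch-Landau constant; Area theorem; Delaunay triangulation}

\begin{document}
\begin{abstract}
By triangulating the omitted values of a univalent function and applying area inequalities to several of them at once, it is shown that the univalent Bloch-Landau constant is at least $5/8$. The best previous lower bound, due to Wikstr\"om and computer assisted, was $0.619$. The proof shows that the triangles near a point of maximal conformal radius would have to be narrow if the inradius were smaller, and then that they cannot all be narrow.
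\end{abstract}
\maketitle

\section{The univalent Bloch-Landau constant and omitted values}

The {\sl inradius\/} $R_D$ of a plane domain $D$ is the least upper bound of the radii of the disks that lie in $D$. With $\D$ denoting the unit disk, the univalent Bloch-Landau constant is
\[
\U=\inf\bigl\{R_{f(\D)}/|f'(0)| \colon f \text{ is univalent in }\D\bigr\}.
\]
Landau \cite{Landau} proved in 1929 that $\U>0.566$. Small gains were made by, among others, Reich \cite{Reich} ($\U\ge0.569$), Jenkins \cite{Jenkins} ($\U>0.5705$) and Skinner \cite{Skinner} ($\U>0.5708858$), always with disks centred at $f(0)$. By letting the centre move, Wikstr\"om \cite{W} recently obtained $\U\ge0.592$ analytically and $\U\ge0.619$ through an exhaustive computation in interval arithmetic. In the other direction, slit domains were constructed by Robinson \cite{Rob} ($\U<0.658$), Goodman \cite{Good} ($\U<0.65647$), Beller and Hummel \cite{BH} ($\U<0.6564155$), Carroll and Ortega-Cerd\`a \cite{COC} ($\U\le0.6563937$) and Wikstr\"om \cite{W} ($\U<0.6562681$). Our main result raises the lower bound.

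\begin{theorem}\label{t1}
Every univalent function $f$ in $\D$ satisfies $R_{f(\D)}\ge\frac58|f'(0)|$. Thus
\[
\U\ge 0.625.
\]
\end{theorem}

We do not improve the upper bound, and the value of $\U$ remains unknown. The numerical part of the proof consists of elementary inequalities and three short tables, and can be checked with a pocket calculator.

Where the argument of \cite{W} tests one omitted value at a time, ours tests up to four together. Let $\B$ be the class of functions $f$ that are univalent in a neighbourhood of $\overline\D$ and satisfy $f(0)=0$, $f'(0)=1$ and
\begin{equation}\label{bloch}
(1-|z|^2)|f'(z)|\le1,\qquad z\in\D.
\end{equation}
For $f\in\B$ we set $F(\zeta)=1/f(1/\zeta)$, $|\zeta|>1$, and denote by $K$ the continuum of values that $F$ omits. A circle with centre $c$ and radius $\rho$ will be called \emph{admissible} if
\begin{equation}\label{adm}
\rho^2-|c|^2\ge1.6\,\rho .
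\end{equation}
This says that $u\mapsto 1/u$ takes the exterior of the circle to a disk of radius at most $5/8$. Our second result is the main step towards Theorem~\ref{t1}.

\begin{theorem}\label{t2}
Suppose that $f\in\B$ and that a triangle with vertices in $K$ has an admissible circumcircle. Suppose that the line through a longest side either does not separate the origin from the opposite vertex, or passes within distance $1/15$ of the origin. Then the shortest side has length at most $0.44$.
\end{theorem}

Section~\ref{sec2} collects what we need from earlier work. In Section~\ref{sec3} we prove three area inequalities and deduce Theorem~\ref{t1} from Theorem~\ref{t2}. The third inequality measures the cost of a fork at the end of a slit, and rules out long chains of narrow triangles. Theorem~\ref{t2} is proved in Section~\ref{sec4}.

\section{Landau's normalisation and the estimates of Reich and Wikstr\"om}\label{sec2}

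Landau observed that $\U=\inf_{f\in\B}R_{f(\D)}$. To see this, replace a univalent $f$ by $f(rz)$ with $r<1$, move a maximum point of $(1-|z|^2)|f'(z)|$ to the origin by an automorphism of $\D$, and normalise. Expanding \eqref{bloch} at the origin gives
\begin{equation}\label{landau}
F(\zeta)=\zeta+\frac{b_1}\zeta+\frac{b_2}{\zeta^2}+\cdots,\qquad |b_1|\le\frac13 .
\end{equation}
The class $\B$ is invariant under rotation and conjugation, so we may rotate $K$ about the origin or reflect it. We use the following theorem of Reich \cite{Reich}.

\begin{thmA}
If $f\in\B$ then $f(\D)$ contains the disk $|w|<0.569$.
\end{thmA}

In particular $|u|\le1.76$ for $u\in K$. We write $\ip zw=\re(z\bar w)$ and
\[
P_\lambda(w)=\frac{w^3}{12}+\frac{\lambda w^2}4+\frac{\lambda^2w}4-\frac{\lambda^2}2-\frac23 .
\]
For $u\in K$, real $\lambda$ and $|\epsilon|=1$,
\begin{equation}\label{one}
\re P_\lambda(u\bar\epsilon)\le\lambda\ip{b_1}{\epsilon^2}+\ip{b_2}{\epsilon^3}.
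\end{equation}
This is the inequality of \cite[Section 3]{W}, stated there for real $u\bar\epsilon$. The same proof applies. After a rotation $\epsilon=1$, and Grunsky's inequalities \cite{Pom} for $\sqrt{F(\zeta^2)-u}$ show that the matrix
\[
\begin{pmatrix}-u/2&\sqrt3\,(b_1/2-u^2/8)\\ \sqrt3\,(b_1/2-u^2/8)&3b_2/2-u^3/8\end{pmatrix}
\]
has norm at most $1$. One evaluates its quadratic form at $(\sqrt3\lambda/2,1)$. The case $u=\lambda=0$ gives $|b_2|\le2/3$.

\section{An improved lower bound for the univalent Bloch-Landau constant}\label{sec3}

\subsection{Two and three omitted values}
The first two propositions are of classical type. Proposition~\ref{p1} belongs to the family of inequalities of Garabedian and Schiffer \cite{GS}, and Proposition~\ref{p2} is an area version of Goluzin's estimate for three omitted values \cite{Gol}.

\begin{proposition}\label{p1}
Let $u_1,u_2$ be distinct points of $K$, and set $m=(u_1+u_2)/2$, $l=|u_1-u_2|/2$ and $E=(u_1-u_2)^2/8$. Then
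\begin{equation}\label{two}
|E-b_1|^2+2|mE-b_2|^2\le1,
\end{equation}
so that $l^2\le8/3$. If $u_1-u_2$ is real, then also
\begin{equation}\label{pin}
\frac{l^2}2+\frac{(\re m)^2}{\log(2/l)}\le1+\re b_1 .
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $u_1-u_2$ is real. Let $\Phi(u)=\sqrt{(u-u_1)(u-u_2)}$ and, for real $a$, let $h$ be the real part of $\Phi+a\log\bigl((u-m+\Phi)/l\bigr)$. Changing the sign of $\Phi$ changes that of $h$. Hence $h^2$ is subharmonic in $\C$, and its flux through each curve $F(|\zeta|=r)$ is non-negative. Now
\[
h(F(\zeta))=\re\Bigl(\zeta+a\log\zeta+a\log(2/l)-m+\sum_{n\ge1}\beta_n\zeta^{-n}\Bigr),
\]
where $\beta_1=b_1-E-am$, and $\beta_2=b_2-mE$ if $a=0$. Computing the flux and letting $r\to1$, we find that
\[
\sum n|\beta_n|^2\le1-2a\re m+2a^2\log(2/l).
\]
The case $a=0$ gives \eqref{two}. For \eqref{pin}, use $|\beta_1|^2\ge-2\re\beta_1-1$ and take $a=\re m/\log(2/l)$.
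\end{proof}

\begin{proposition}\label{p2}
Let $u_1,u_2,u_3$ be distinct points of $K$, with mean $n$. Then
\begin{equation}\label{three}
1+2|n|^2+3\Bigl|n^2+\frac19\sum_j(u_j-n)^2-b_1\Bigr|^2\le7.7432\prod_{i<j}|u_i-u_j|^{-2/3}.
\end{equation}
\end{proposition}

\begin{proof}
The function $\zeta^2F'(\zeta)\prod(F(\zeta)-u_j)^{-2/3}=\sum_{k\ge0} c_k\zeta^{-k}$ is single valued, with $c_0=1$, $c_1=2n$ and $c_2=2n^2+\frac13\sum u_j^2-3b_1$. The integral of $\prod|u-u_j|^{-4/3}$ over $\C\setminus K$ is $\pi\sum|c_k|^2/(k+1)$. By a M\"obius change of variable and the Schwarz-Christoffel formula for an equilateral triangle, the integral over $\C$ is $\frac{\sqrt3}2B(\frac13,\frac13)^2\prod|u_i-u_j|^{-2/3}$, where $B$ is the Beta function. The constant here is $\pi\cdot7.74317\ldots$.
\end{proof}

\subsection{The cost of a fork}
The bound $l^2\le8/3$ improves, by an amount of first order, if an endpoint of the chord is replaced by a pair of points.

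\begin{proposition}\label{p3}
Let $R_\pm$ and $L_\pm$ be points of $K$, not necessarily distinct, with $D=(R_++R_--L_+-L_-)/4\ne0$. Set
\[
d=|D|,\qquad k_R=\frac{R_+-R_-}{4D},\qquad k_L=\frac{L_--L_+}{4D},\qquad \sigma=|k_R|+|k_L|.
\]
If $\sigma\le0.145$, then
\begin{equation}\label{fork}
d^2\bigl(1+4(\re k_R)^2\bigr)\le\Delta(\sigma):=\frac{8-8\sigma+3\sigma^2}{3(1+0.43\sigma-3.44\sigma^2)} .
\end{equation}
\end{proposition}

\begin{proof}
We work in the affine coordinate $U$ in which $R_\pm=1\pm2k_R$ and $L_\pm=-1\mp2k_L$. Let $\kappa_R=|k_R|$ and $\omega_R=\bar k_R/(3\kappa_R)$, with $\omega_R=0$ if $k_R=0$, and let
\[
q_R=\tfrac12(1+\omega_R)(U-R_+)^{-1/2}+\tfrac12(1-\omega_R)(U-R_-)^{-1/2}.
\]
Define $\kappa_L$, $\omega_L$ and $q_L$ likewise. Near infinity,
\[
X'(U):=\bigl(U-\tfrac13(\kappa_R-\kappa_L)\bigr)q_Rq_L=1+E_*U^{-2}+O(U^{-3}),
\]
where, summing over the two ends,
\begin{equation}\label{Estar}
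\re E_*=\tfrac12\bigl(1+\tfrac13\sigma\bigr)^2+\sum\bigl(\tfrac43\kappa^2-3(\im k)^2\bigr).
\end{equation}

We continue this germ in two ways. Outside $K$ it has a single valued primitive $X$, and in terms of $\zeta$,
\[
DX=\zeta+\text{const}+(b_1-D^2E_*)\zeta^{-1}+\cdots .
\]
It also has a single valued primitive $X_0$ outside the segments $[R_-,R_+]$ and $[L_-,L_+]$ and a crosscut joining them. Since $X_0'$ changes sign across the crosscut, the constant of integration can be chosen so that $X_0$ does too. Then $|X_0|^2$ is smooth across the crosscut.

Let $\mathcal M(U)$ be the largest value of $|X'(U)|^2$ over all signs of the four square roots. The integral of $|X'|^2$ between $K$ and a large curve is at most the integral of $|X_0'|^2+(\mathcal M-|X_0'|^2)$ over the interior of that curve. We apply Green's formula to $X$ and to $X_0$. The terms from the large curve cancel, leaving
\begin{equation}\label{green}
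|b_1-D^2E_*|^2+d^2(G_R+G_L-J)\le1 .
\end{equation}
Here $-\pi G_R$ and $-\pi G_L$ are the boundary terms $\frac1{2i}\oint\bar X_0\,dX_0$ from the two segments, and $\pi J=\int_\C(\mathcal M-|X_0'|^2)$.

We estimate the contribution of the right end, dropping the subscript $R$. There is none if $k=0$. Otherwise put $U=1+z$ with $z=k(v+1/v)$, $|v|<1$. The values of $|q_R\,dU/dv|^2$ are
\[
\kappa|1+\omega v|^2|v|^{-3}\quad\text{and}\quad\kappa|v+\omega|^2|v|^{-3},
\]
of which the first belongs to $X_0$. Let $a'=1+\kappa_L/3$, $a=a'-\kappa/3$ and $\eta=1/a-1/(4a')$, so that $0<\eta\le0.801$. For $|z|\le2\kappa$ the remaining factor of $X_0'$ is
\begin{equation}\label{W}
(a+z)q_L=\frac a{\sqrt{2a'}}\,(1+\eta z+\mathcal R),\qquad|\mathcal R|\le0.76\sigma^2 .
\end{equation}
Indeed, by the binomial series, $(1+z/a)(1+z/2a')^{-1/2}$ differs from $1+\eta z$ by at most $0.76\kappa^2$, and has modulus at most $1+2\kappa$. Expanding $q_L$ about the weighted mean $1-2a'$ of $L_\pm$, we find that $q_L\sqrt{2a'+z}$ differs from $1$ by at most $0.53\kappa_L^2/(1-\kappa)^2$. Hence $|\mathcal R|\le0.76\kappa^2+0.53\kappa_L\sigma\le0.76\sigma^2$.

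Write $(1+\omega v)(1+\eta z+\mathcal R)=\sum g_nv^n$ on $|v|=1$. Integrating term by term gives $G_R=(\kappa a^2/a')\sum|g_n|^2/(1-2n)$. If $\mathcal R$ is omitted, this sum equals
\[
\frac89+\frac{4\eta(\im k)^2}{3\kappa}-\frac{16}{27}\eta^2\kappa^2 ,
\]
and the sequence $g_n/(1-2n)$ has $\ell^2$ norm less than $1.133$. Restoring $\mathcal R$ changes $(g_n)$ by at most $\frac43\cdot0.76\sigma^2$ in norm, and so changes the sum by at most $2.32\sigma^2$. Thus
\[
G_R\ge\frac{\kappa a^2}{a'}\Bigl(\frac89+\frac{4\eta(\im k)^2}{3\kappa}-2.71\sigma^2\Bigr).
\]

Next, with $v=e^{-r+i\theta}$,
\[
\bigl(|v+\omega|^2-|1+\omega v|^2\bigr)_+\frac{dA(v)}{|v|^{3}}
=\bigl(4\im\omega\,\sin\theta-\tfrac{16}9\sinh r\bigr)_+dr\,d\theta .
\]
Since $\sinh r\ge r$, this measure has mass at most $2\pi/8$. On its support $\sinh r\le\frac34|\sin\theta|$, so that $|z|\le2\kappa$. This disk is disjoint from the corresponding disk at the left end, and therefore $J=J_R+J_L$ with one term from each disk. The mean of
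\[
\re z=2\re k\,\cosh r\cos\theta+2\im k\,\sinh r\sin\theta
\]
with respect to the measure is at most $0$, because the first term is odd under $\theta\mapsto\pi-\theta$ and the second is not positive on the support. By \eqref{W} the mean of $|1+\eta z+\mathcal R|^2$ is at most $1+4.48\sigma^2$. So $J_R\le(\kappa a^2/a')(\frac18+0.56\sigma^2)$.

We have $a^2/a'\ge1-\frac23\sigma$ and $\eta a^2/a'\ge0.72$. Adding the two ends,
\[
G_R+G_L-J\ge\sigma\bigl(1-\tfrac23\sigma\bigr)\bigl(\tfrac{55}{72}-3.3\sigma^2\bigr)+0.96\sum(\im k)^2 .
\]
Moreover $|b_1-D^2E_*|^2\ge2(1-\sigma)(d^2\re E_*-\frac13)-(1-\sigma)^2$. We insert these estimates and \eqref{Estar} in \eqref{green}, and use $(\im k)^2=\kappa^2-(\re k)^2$ and $\sum\kappa^2\le\sigma^2$. The result is
\[
d^2\bigl(1+0.43\sigma-3.44\sigma^2+4.17(\re k_R)^2\bigr)\le\tfrac13(8-8\sigma+3\sigma^2).
\]
Since $1+0.43\sigma-3.44\sigma^2<1.02$, this implies \eqref{fork}.
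\end{proof}

We note for later use that $\sigma\sqrt{\Delta(\sigma)}$ increases on $[0,0.145]$.

\subsection{Chains of narrow triangles}
A chord of an admissible circle that passes near the origin is long. Suppose that it has half-length $l$, and that the point $p$ of its line nearest to the origin has $|p|=h\le0.4$. By \eqref{adm}, $\rho\ge0.8+\sqrt{0.64+|c|^2}$, and so
\begin{equation}\label{long}
\begin{split}
l^2\ge\rho^2-|p-c|^2&\ge1.6\rho-2h|c|-h^2\\
&\ge1.28+1.6\sqrt{0.64-h^2}-h^2\ge2.56-2.08h^2 .
\end{split}
\end{equation}
We apply this to the edges of a Delaunay triangulation. Triangles of bounded circumradius were used for a different covering problem by Bonk and Eremenko \cite{BE}.

\begin{proof}[Proof of Theorem~\ref{t1}]
Suppose that $f\in\B$ and $R_{f(\D)}<5/8$. By compactness, some finite set of values omitted by $f$ meets every open disk of radius $5/8$ whose closure contains $0$. Let $K_0\subset K$ consist of their reciprocals, and let $\Pi$ be the convex hull of $K_0$. Then $\Pi$ contains the disk $|u|<0.8$, and every circle that encloses $K_0$ is admissible. Lift each $u\in K_0$ to $(u,|u|^2)$, triangulate the upper faces of the convex hull of the lifted points, and project. This gives a triangulation of $\Pi$ in which every circumcircle encloses $K_0$. Its vertices are extreme points of $\Pi$.

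The triangle that contains the origin has, by Theorem~\ref{t2}, a side of length at most $0.44$. We regard it as a chain whose ends are its other two sides, and we shall lengthen the chain one triangle at a time. At each stage the union of the triangles is a convex polygon containing $0$. Its ends are two sides $I_\pm=[L_\pm,R_\pm]$, with $L_-,R_-,R_+,L_+$ in cyclic order. Let $l_\pm$ be their half-lengths and $h_\pm$ the distances of their lines from $0$, labelled so that $h_-\le h_+$. In the notation of Proposition~\ref{p3}, put
\[
w=|R_+-R_-|+|L_+-L_-|=4d\sigma .
\]
Initially $w\le0.44$ and $h_-\le0.22$. We claim that
\begin{equation}\label{claim}
w\le0.69,\ h_-\le0.22\quad\Longrightarrow\quad w\le0.246,\ h_++h_-\le\tfrac2{15}.
\end{equation}

Let $p$ be the foot of the perpendicular from $0$ to $I_-$. By \eqref{long}, $l_-\ge1.568$. By \eqref{pin} and \eqref{landau}, $p$ lies within $0.16$ of the midpoint of $I_-$. So $p$ is a convex combination of $L_-$ and $R_-$ with both weights at most $\theta=0.552$, and its distance from the line of $I_+$ is at most $\theta w$. That distance is $h_++h_-\cos\alpha$, where $\alpha\le2\arctan\sigma$ is the angle between the ends. Hence
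\begin{equation}\label{heights}
(1-\sigma^2)(h_++h_-)\le\theta w .
\end{equation}
Since $d\ge l_--w/4$, we have $\sigma\le0.124$, so that $h_++h_-\le0.561w<0.4$. The parallelogram law and \eqref{long} give
\[
d^2\ge\tfrac12(l_+^2+l_-^2)-\tfrac1{16}w^2\ge2.56-0.39w^2 .
\]
Thus $\sigma\le0.112$ and, by Proposition~\ref{p3}, $\Delta(\sigma)(1+6.24\sigma^2)\ge2.56$. The last inequality reads
\[
0.32-11.3024\sigma+79.3392\sigma^2-49.92\sigma^3+18.72\sigma^4\ge0 .
\]
This polynomial is convex, and negative at $0.0385$ and at $0.112$. So $\sigma<0.0385$ and $w\le4\sigma\sqrt{\Delta(\sigma)}\le0.2453$. It follows that $h_-\le0.07$. With this bound, \eqref{long} and \eqref{pin} allow $\theta=0.536$ in \eqref{heights}, and then $h_++h_-\le0.132$. This proves \eqref{claim}.

Since $h_-\le1/15$, the edge $I_-$ is not on the boundary of $\Pi$, and there is a new triangle across it. Neither of the other two sides of this triangle separates it from the chain, so Theorem~\ref{t2} applies to it. Its short side cannot be $I_-$. We add the triangle to the chain and replace $I_-$ by the remaining side. The new chain has $w\le0.246+0.44$ and $h_-\le2/15$, so \eqref{claim} applies again. The process never stops, which is absurd in a finite triangulation.
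\end{proof}

\section{Triangles of omitted values}\label{sec4}

\subsection{The coefficients $b_1$ and $b_2$}
We first show that $|b_1|$ and $|b_2|$ cannot both be large. The use of \eqref{bloch} at a few points to restrict the coefficients also occurs in the computation of \cite{W}.

\begin{proposition}\label{p4}
If $f\in\B$ and $x,y\ge0$, then
\[
x|b_1|+y|b_2|\le H(x,y):=\max\bigl\{\tfrac13x+\tfrac13y,\ 0.227x+\tfrac12y,\ 0.092x+\tfrac23y\bigr\}.
\]
\end{proposition}

\begin{proof}
Put $s=|b_1|\le1/3$ and $b=|b_2|\le2/3$. We may assume that $sb\ne0$. Write
\[
Y=(z/f)^2=1+2b_1z^2+2b_2z^3+g,\qquad N=Y-\tfrac12zY'=1-b_2z^3-g^*,
\]
where $g=\sum_{n\ge4}c_nz^n$ and $g^*=\sum_{n\ge4}\frac{n-2}2c_nz^n$. Prawitz's area theorem \cite{Pom}, that is, the non-negativity of $\frac1{2i}\oint\bar F^2\,d(F^2)$, gives
\[
\sum_{n\ge4}\tfrac{n-2}2|c_n|^2\le T^2:=1-2b^2 .
\]
Let $|z|=r$, where $r$ is $2/5$ or $1/2$, and put $y_0=(1-r^2)^{2/3}$ and $\xi=\re N-1$. Since $f'=NY^{-3/2}$ and $|\xi|<0.2$, it follows from \eqref{bloch} that
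\begin{equation}\label{Y}
\re Y+\frac{(\im Y)^2}{|Y|+\re Y}=|Y|\ge y_0\bigl(1+\tfrac23\xi-\tfrac18\xi^2\bigr).
\end{equation}

At five points of the circle $|z|=r$ we have $b_1z^2=-sr^2e^{i\psi}$ and $b_2z^3=-br^3e^{-i\psi}$, the values of $\psi$ being $72^\circ$ apart. Take the two with $\psi_1\le0\le\psi_2=\psi_1+72^\circ$. Let $\mathbb E$ be the weighted average over them for which $\mathbb E\sin\psi=0$, and let $\varrho=\mathbb E\cos\psi$. Then $\mathbb E\sin^2\psi=|\sin\psi_1\sin\psi_2|\le\sin^236^\circ$, and
\[
|\mathbb E(z/r)^n|^2=1-4\cos^236^\circ\,(1-\varrho^2),\qquad n=4,6 .
\]
The first three lines of the following table come from the Cauchy-Schwarz inequality. The fourth holds at the two chosen points, by \eqref{Y}, the bound $\xi\ge-|g^*|$ and the identity $2\re Y=1+|Y|^2-|Y-1|^2$. The other lines are definitions.
\[
\small
\begin{array}{c|c|c}
 & r=2/5 & r=1/2\\ \hline
\xi^2\le & 0.00291 & 0.0139\\
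|g|^2\le & 0.000735\,T^2 & 0.00472\,T^2\\
|g^*|\le & 0.0293 & 0.078\\
|Y|+\re Y\ge & 1.73 & 1.52\\ \hline
\alpha & 0.32s+0.16598b & 0.5s+0.31879b\\
c_0 & 0.11006 & 0.176\\
\delta & 0.36(0.32s-0.128b)^2+0.00096T^2 & 0.41(0.5s-0.25b)^2+0.007T^2\\
k,\ k' & 0.004462,\ 0.002499 & 0.026,\ 0.0137
\end{array}
\]
We average \eqref{Y}, using $(\im Y)^2\le\frac95(2r^2s-2r^3b)^2\sin^2\psi+\frac94|g|^2$, and bound $|\mathbb Ez^n|$ by $r^n$ for $n\ne4,6$. This gives
\[
\alpha\varrho\le c_0+\delta+\sum_{n\ge4}\bigl(1+\tfrac{n-2}3y_0\bigr)|c_n|\,|\mathbb Ez^n|
\le c_0+\delta+T\sqrt{k\varrho^2-k'} .
\]
A further use of the Cauchy-Schwarz inequality removes $\varrho$:
\[
\alpha^2\le kT^2+(k/k')(c_0+\delta)^2 .
\]
In the two cases $\delta^2\le0.0051\delta$ and $\delta^2\le0.019\delta$, respectively. On expanding we obtain
\[
3.3s^2+4.45sb+1.31b^2\le1,\qquad1.98s^2+4.35sb+1.62b^2\le1 .
\]
Both forms are indefinite, so each exceeds $1$ on a convex subset of the positive quadrant. The first exceeds $1$ at $(\frac13,\frac13)$ and $(0.227,\frac12)$, and the second at $(0.227,\frac12)$ and $(0.092,\frac23)$. Hence $(s,b)$ lies in the part of $[0,\frac13]\times[0,\frac23]$ below the broken line through these three points.
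\end{proof}

\subsection{Proof of Theorem~\ref{t2}: notation}
The proof occupies the rest of the paper. Let the vertices $u_1,u_2,u_3$ have angles $A\le B\le C$, and put
\[
\gamma=90^\circ-C,\qquad t=-\tan\gamma,\qquad\vartheta=2A-\gamma,\qquad\phi=\tfrac12(C-B)=\tfrac12A-\gamma .
\]
Then $\vartheta\le90^\circ$ and $\phi\ge0$. We rotate and reflect so that $u_1=m-l$, $u_2=m+l$, and $u_3$ lies above this side. The circumcircle has $c=m-ilt$ and $\rho=l\sqrt{1+t^2}$, and
\[
u_3=c+\rho e^{i\vartheta}=m+l\tau,\qquad\tau=(1+it)e^{2iA}-it .
\]
The hypothesis on the longest side is that $\im m\le1/15$. With $\mu=\mu_1+i\mu_2=m/l$, it follows from \eqref{long} that $\mu_2\le0.042$. Put $\varkappa=1.6/l$, so that $\varkappa\ge0.97979$ by Proposition~\ref{p1}. Condition \eqref{adm} becomes
\[
\varkappa\sqrt{1+t^2}\le1-|\mu|^2+2t\mu_2 .
\]
This forces $t\le0.303$. For $|t|\le0.303$ it gives
\begin{equation}\label{X}
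\varkappa\le1-X,\qquad X:=|\mu|^2-2t\mu_2+0.479t^2=|\mu-it|^2-0.521t^2 .
\end{equation}
In particular $X\le0.0203$. If $t\ge0$, then $\varkappa\le1.002$ and $l\ge1.5968$.

If $t\le0$, then $c$ is a convex combination of the vertices, and Reich's theorem gives $\rho^2+|c|^2\le1.76^2$. Together with \eqref{adm}, this shows that for $t\le0$,
\begin{equation}\label{acute}
|c|\le0.43,\qquad1.6+0.568|c|^2\le\rho\le1.76,\qquad\tfrac12\rho^2\ge1.28+0.954|c|^2 .
\end{equation}

We show next that the conclusion of the theorem holds when $A\le15^\circ$. The four subsections after that exclude all triangles with $A\ge15^\circ$. The minima shown in the tables are rounded down.

\subsection{Narrow triangles}
Suppose that $A\le15^\circ$. We apply Proposition~\ref{p3} with $L_\pm=u_1$, $R_+=u_2$ and $R_-=u_3$. Since $82.5^\circ\le C\le106.9^\circ$,
\[
\sigma^2=\frac{\sin^2A}{2\sin^2B+2\sin^2C-\sin^2A}<0.145^2 .
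\]
Write $j=\re k_R\ge0$. Elementary geometry gives $l^2=d^2(1+2j+\sigma^2)$, $j=\sigma^2+t|\im k_R|$ and $2|\im k_R|=(1-\sigma^2)\tan A$. So $|\im k_R|\le\sigma':=\min(\sigma,0.134)$. By \eqref{fork},
\[
l^2\le\Delta(\sigma)(1+\sigma^2+2j-4j^2)\le\Delta(\sigma)(1.01+\sigma^2+1.6j)\le\Delta_1+\Delta_2\max(t,0),
\]
where $\Delta_1=(1.01+2.6\sigma^2)\Delta(\sigma)$ and $\Delta_2=1.6\sigma'\Delta(\sigma)$. On the intervals $[0.07,0.08]$, $[0.08,0.1]$ and $[0.1,0.145]$, the pair $(\Delta_1,\Delta_2)$ is bounded above by $(2.509,0.312)$, $(2.495,0.383)$ and $(2.476,0.502)$, respectively.

These bounds are impossible. If $t\le0$, then $l^2\ge2.56\cos^27.5^\circ>2.516$. If $0\le t\le0.042$, then $l^2\ge2.549$. If $t\ge0.042$, then \eqref{X} gives
\[
l^2\ge2.56(1+2X)\ge2.569-0.431t+2.45t^2,
\]
whereas $\Delta_1+(0.431+\Delta_2)^2/9.8<2.566$. Therefore $\sigma<0.07$, and
\[
|u_2-u_3|=4d\sigma\le0.28\sqrt{\Delta(0.07)}<0.44 .
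\]

\subsection{Obtuse and nearly right triangles}\label{obt}
Here we exclude all triangles with $A\ge15^\circ$ and $t\ge0$, and the acute triangles in the last two rows of Table~\ref{tab1}. Put
\[
(\Lambda,\eta)=(4.44,\,0.7)\ \text{ if } t\ge0,\qquad(\Lambda,\eta)=(4.19,\,0.6)\ \text{ in the acute rows}.
\]
Then $1/\log(2/l)\ge\Lambda$. Let $g\in\C$ and $p\ge1$. In \eqref{three} we use $3|z|^2\ge6\ip gz-3|g|^2$. We then add $p$ times \eqref{pin} and use $|b_1|\le1/3$. With $N=\mu+\tau/3$, the result is
\begin{equation}\label{Q}
Q-Ml^{-2}-4.878\,l^{-4}|1-\tau^2|^{-2/3}\le0,
\end{equation}
where
\begin{align*}
Q&=p\bigl(\tfrac12+\Lambda\mu_1^2\bigr)+2|N|^2+\ip g{\tfrac43+\tfrac49\tau^2+6N^2},\\
M&=p-1+3|g|^2+|2g+p/3| .
\end{align*}

We have $|1-\tau^2|=2\sin2A\,(1-t\tan A)\sqrt{1+t^2}$. The product $(1-t\tan A)^{-2/3}(1+t^2)^{-1/3}$ is at most $1+0.69t\tan A$ for $0\le t\le0.303$, $A\le38^\circ$. It is at most $1+\frac23t\tan A$ for $-0.177\le t\le0$, $A\le34^\circ$. Also $\varkappa^2\le1.00041-2X$ and $\varkappa^4\le1.003-4X$, by \eqref{X}. In these ranges the left side of \eqref{Q} is therefore at least
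\[
\Theta=Q-M\Bigl(0.3908-\frac X{1.28}\Bigr)-\frac{0.74433}{(2\sin2A)^{2/3}}\,(1.003-4X+\eta\,t\tan A).
\]

For fixed $A$, this is a quadratic polynomial in $(\mu_1,\mu_2,t)$. Table~\ref{tab1} gives its minimum for $A=A_1$ and $A=A_2$. To find it, first minimise over $\mu_1$. In the first four rows, what remains has an indefinite Hessian, and its minimum over the quadrant $t\ge0$, $\mu_2\le0.042$ is attained on one of the two edges. For example, at $A=15^\circ$ the restrictions to the edges are approximately
\[
0.1412-1.386t+3.583t^2\quad\text{and}\quad0.0972+0.750\mu_2+7.07\mu_2^2 .
\]
In the last two rows we minimise over all real $\mu_2$ as well, which leaves a concave function of $t$.

\begin{table}[ht]
\[
\begin{array}{c|c|c|c|c|c}
[A_1,A_2]&t&g&p&\min\Theta\text{ at }A_1,\,A_2&\frac13(A_2-A_1)^2\le\\ \hline
{}[15^\circ,19^\circ]&t\ge0&0.33+0.26i&3.8&0.007,\ 0.011&0.0017\\
{}[19^\circ,25^\circ]&t\ge0&0.14+0.23i&3.6&0.016,\ 0.011&0.0037\\
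{}[25^\circ,31^\circ]&t\ge0&0.15i&3&0.013,\ 0.010&0.0037\\
{}[31^\circ,38^\circ]&t\ge0&0.04i&2.4&0.009,\ 0.012&0.0050\\
{}[15^\circ,25^\circ]&[-0.177,0]&0.4+0.2i&2.2&0.020,\ 0.027&0.0102\\
{}[25^\circ,34^\circ]&[-0.15,0]&0.12+0.13i&1.2&0.031,\ 0.010&0.0083
\end{array}
\]
\caption{The last column is computed in radians.}\label{tab1}
\end{table}

To interpolate, fix $l$, $\mu$ and $t$, and let $A$ vary in $[A_1,A_2]$. The last term on the left of \eqref{Q} is concave, because $|1-\tau^2|$ is a multiple of the log-concave function $\sin A\cos(A-\gamma)$. With $v=(1+it)e^{2iA}$,
\[
\frac14\frac{d^2Q}{dA^2}=-\tfrac43\ip{\mu-\tfrac13it}v-\ip g{\tfrac{40}9v^2+4(\mu-\tfrac59it)v}.
\]
The bound $X\le0.0203$ gives $|v|\,|\mu-\frac13it|\le0.315$ and $|\mu-\frac59it|\le0.271$. So the right side is at most $0.42+4.9|g|(0.25-\cos\alpha)_+$, where $\alpha$ is the angle between $g$ and $v^2$. This is less than $2/3$ in every row. Hence the left side of \eqref{Q} is at least the smaller of its endpoint values less $\frac13(A_2-A_1)^2$. By the table it is positive, a contradiction.

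Finally, let $t\ge0$ and $A\ge38^\circ$. Since $\vartheta\le90^\circ$, we have $t<1/4$, and $|1-\tau^2|$ is at least its value at $A=38^\circ$. We may therefore use $A=38^\circ$ in the last term of $\Theta$. We take $g=0$ and $p=2.1$, discard the term in $\Lambda$, and minimise over $\mu\in\C$. Since
\[
9|N-(\mu-it)|^2=|v+2it|^2\ge1+3.88t+5t^2,
\]
the left side of \eqref{Q} is at least $0.005+0.276t-1.04t^2$, which is again positive.

\subsection{Nearly isosceles triangles}\label{iso}
From now on the triangle is acute. We apply \eqref{two} to the two sides through $u_1$. For $j=2,3$, put $d_j=(u_1-u_j)/2$, $m_j=u_1-d_j$ and $E_j=d_j^2/2$, and let $E_\pm=(E_2\pm E_3)/2$. Then $m_jE_j=V-E_jZ$, where
\[
V=\frac{d_2^2d_3^2}{2(d_2+d_3)},\qquad Z=\frac{d_2^2+d_2d_3+d_3^2}{d_2+d_3}-u_1 .
\]
The average of the two inequalities is
\[
|E_+-b_1|^2+|E_-|^2+2|E_-Z|^2+2|V-E_+Z-b_2|^2\le1 .
\]
The angle between $E_2$ and $E_3$ is $2A$, so $|E_+|\le q|E_-|$ with $q=\max(1,\cot A)$. For non-negative $g_1,\dots,g_4$, the Cauchy-Schwarz inequality and Proposition~\ref{p4} give
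\begin{equation}\label{pair}
g_1|E_+|+g_2|E_-|+g_3|E_-Z|+g_4|V|\le M,
\end{equation}
where now
\[
M=\sqrt{g_1^2+g_2^2+\tfrac12(g_3+qg_4)^2+\tfrac12g_4^2}+H(g_1,g_4).
\]

To compute these moduli, rotate so that $u_1=c+\rho e^{2i\phi}$ and the other vertices are $c-\rho e^{\pm iA}$. Put $x=\cos A$, $y=\cos^2(A/2)$, $s=\sin^2\phi$ and $\nu=|c|/\rho$. Then
\begin{gather*}
|d_2+d_3|=2\rho\sqrt{y^2-xs},\qquad|d_2-d_3|=\rho\sin A,\qquad|d_2d_3|=\rho^2(y-s),\\
|E_-(Z+c)|=\tfrac18\rho^3\sin A\,\bigl|x+\cos2A\cos2\phi-2ix^2\sin2\phi\bigr| ,
\end{gather*}
and $|E_+|\ge\frac12x(|E_2|+|E_3|)$. Since $s\le1-y$, it follows for $A\le46^\circ$ that
\[
|E_+|\ge\rho^2h_1,\quad|E_-|\ge\rho^2h_2,\quad|E_-Z|\ge\rho^3\bigl(h_3-\tfrac12\nu y\sin A\bigr),\quad|V|\ge\rho^3h_4,
\]
where
\begin{align*}
h_1&=\tfrac12x(y-xs),&h_2&=\tfrac12(y-\tfrac12s)\sin A,\\
h_3&=\tfrac18(x+\cos2A+2s)\sin A,&h_4&=\tfrac14(y-1.6s).
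\end{align*}

We multiply \eqref{pair} by $r^3$, where $r=1.6/\rho$. By \eqref{adm} and \eqref{acute}, $10/11\le r\le1-\nu^2$. In each row of Table~\ref{tab2} we have $M\ge1.26$ and $2.56(g_1h_1+g_2h_2)\le1.13$, and $1.26(1+r+r^2)-1.13>2.3$. Therefore
\begin{equation}\label{T2}
2.56(g_1h_1+g_2h_2)+4.096(g_3h_3+g_4h_4)-M-2.048\,g_3\nu y\sin A+2.3\nu^2\le0 .
\end{equation}
In each row the left side decreases with $s$, so we may give $\phi$ its largest value. For fixed $s$ and $\nu\le0.27$ the left side is concave in $A$, because $h_1$, $h_3$, $h_4$, $-M$ and $g_2h_2-0.8g_3\nu y\sin A$ are concave. The table shows that its minimum over $\nu$ is positive at both endpoints, contrary to \eqref{T2}.

\begin{table}[ht]
\[
\begin{array}{c|c|c|c}
[A_1,A_2]&\phi\le&(g_1,g_2,g_3,g_4)&\text{minimum at }A_1,\,A_2\\ \hline
{}[20^\circ,27^\circ]&5^\circ&(0.80,\,0.46,\,0.52,\,0)&0.003,\ 0.006\\
{}[27^\circ,34^\circ]&8.5^\circ&(0.70,\,0.61,\,0.34,\,0.13)&0.002,\ 0.002\\
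{}[34^\circ,44^\circ]&8^\circ&(0.53,\,0.73,\,0.13,\,0.34)&0.003,\ 0.002\\
{}[44^\circ,46^\circ]&5^\circ&(0.53,\,0.73,\,0.13,\,0.34)&0.016,\ 0.002
\end{array}
\]
\caption{The left side of \eqref{T2}.}\label{tab2}
\end{table}

Every acute triangle with $15^\circ\le A\le34^\circ$ has now been excluded. If $A\le20^\circ$ or $\gamma\le8.5^\circ$, it falls under Table~\ref{tab1}. Otherwise it falls under one of the first two rows of Table~\ref{tab2}.

\subsection{Nearly equilateral triangles}\label{equi}
Write $u_j=c+\rho\epsilon_j$ and $S=|\epsilon_1+\epsilon_2+\epsilon_3|$, so that $S^2=1-8\cos A\cos B\cos C$. Suppose that $S\le0.44$. Let $\mathbb E$ be the weighted average over the vertices for which $\mathbb E\epsilon=0$. The cubic equation satisfied by the $\epsilon_j$ gives $|\mathbb E\epsilon^2|=S$ and $|\mathbb E\epsilon^3|=1-S^2$. We take $\lambda=3.2-2.6S^2$ and average \eqref{one} over the pairs $(u_j,\epsilon_j)$. By Proposition~\ref{p4} and \eqref{acute},
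\begin{align*}
H(\lambda S,1-S^2)&\ge P_\lambda(\rho)-\tfrac14(\rho+\lambda)S|c|^2-\tfrac1{12}|c|^3\\
&\ge P_\lambda(1.6)>0.6986-0.676S^4 .
\end{align*}
But $H(\lambda S,1-S^2)+0.676S^4$ is the largest of three quartic polynomials in $S$. On $[0,0.44]$ the first two increase, to values less than $0.690$ and $0.698$. The third has its maximum near $S=0.216$, where it is less than $0.6983$. This is a contradiction.

The condition $S\le0.44$ defines a convex set of angles, since $\log\cos$ is concave. In the $(\vartheta,\gamma)$-plane, in degrees, this set contains the quadrilateral with vertices $(69,23)$, $(73.5,18.5)$, $(90,16.3)$ and $(90,30)$.

\subsection{The remaining triangles}
The acute triangles with $A\ge34^\circ$ satisfy $\gamma>0$, $3\gamma\le\vartheta\le90$ and $\vartheta+\gamma\ge68$. We remove the last two rows of Table~\ref{tab2} and the quadrilateral just described. What is left lies in the polygon with successive vertices
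\[
(59,9),\ (68,0),\ (90,0),\ (90,16.3),\ (73.5,18.5),\ (74,18),\ (71,17),\ (74,14).
\]
This polygon is covered by the four convex polygons of Table~\ref{tab3}.

In each of them we apply \eqref{one} to $u_3$, with $\epsilon=e^{i\theta}$, and \eqref{two} to the longest side. For complex $\xi_1$ and $\xi_2$, the Cauchy-Schwarz inequality and Proposition~\ref{p4} give
\begin{equation}\label{mid}
\re P_\lambda(u_3\bar\epsilon)+\tfrac12l^2\bigl(\re\xi_1+\ip{\xi_2}m\bigr)\le M,
\end{equation}
where this time
\[
M=\sqrt{|\xi_1|^2+\tfrac12|\xi_2|^2}+H\bigl(|\xi_1+\lambda\epsilon^2|,|\xi_2+\epsilon^3|\bigr).
\]
Put $z=z_1+iz_2=c\bar\epsilon$ and $\delta=\vartheta-\theta$, so that $u_3\bar\epsilon=\rho e^{i\delta}+z$. In every polygon $|\delta|\le10^\circ$. Put also
\[
p=P_\lambda'(1.45),\qquad k=\tfrac14(\lambda+1.76),\qquad\Gamma=\re\xi_1+1.6\,|\im\xi_2|\sin\gamma .
\]
Since $P_\lambda$ is convex on $[-\lambda,\infty)$, we have for $|v|\le1.76$ that
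\[
\re P_\lambda(v)\ge P_\lambda(1.45)+p(\re v-1.45)-k(\im v)^2 .
\]
At $v=\rho e^{i\delta}+z$, the right side has derivative in $\rho$ at least $0.984p-0.305$. By \eqref{acute}, it therefore exceeds its value at $\rho=1.6$ by at least $\frac12p|z|^2$. In the second term of \eqref{mid} we use $l=\rho\cos\gamma$, $m=c-i\rho\sin\gamma$, $\im\xi_2<0$ and \eqref{acute}. We conclude that $\Psi\le0$, where
\begin{align*}
\Psi={}&P_\lambda(1.45)+p\bigl(1.6\cos\delta+z_1-1.45+\tfrac12|z|^2\bigr)-k(1.6\sin\delta+z_2)^2\\
&+\cos^2\gamma\,\Bigl(1.28\bigl(\Gamma+\ip{\xi_2\bar\epsilon}z\bigr)+0.954\bigl(\Gamma-0.43|\xi_2|\bigr)|z|^2\Bigr)-M .
\end{align*}

\begin{table}[ht]
\[
\footnotesize
\begin{array}{c|c|c|c|l|l}
\theta&\lambda&\xi_1&\xi_2&\text{vertices }(\vartheta,\gamma)&\min_z\Psi\text{ at the vertices}\\ \hline
68^\circ&2.4&5.2-0.5i&0.3-1.5i&(59,9),\ (63,5),&0.026,\ 0.018,\\
&&&&(73,7),\ (73,14)&0.015,\ 0.052\\ \hline
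71^\circ&2.4&5.6-0.45i&0.25-0.6i&(63,5),\ (68,0),&0.032,\ 0.067,\\
&&&&(73,0),\ (73,7)&0.063,\ 0.104\\ \hline
82^\circ&2.6&6-0.2i&0.1-0.8i&(73,0),\ (90,0),&0.053,\ 0.065,\\
&&&&(90,12),\ (73,12)&0.051,\ 0.038\\ \hline
81^\circ&3&7-0.2i&0.1-2.4i&(73,12),\ (90,12),\ (90,16.3),&0.143,\ 0.061,\ 0.024,\\
&&&&(73.5,18.5),\ (71,17)&0.048,\ 0.009
\end{array}
\]
\caption{The values of $M$ are approximately $7.2239$, $7.3487$, $7.7901$ and $9.8166$.}\label{tab3}
\end{table}

Fix $z$ with $|z|\le0.43$. The first line of $\Psi$ is concave in $\vartheta$. Apart from the constant $M$, the second line is a positive combination of $\cos^2\gamma$ and $\cos^2\gamma\sin\gamma$, and so is concave in $\gamma$. Hence $\Psi$ attains its minimum over each polygon at a vertex. There it is a sum of a quadratic in $z_1$ and a quadratic in $z_2$, and Table~\ref{tab3} shows that its minimum over $z$ is positive. This contradiction completes the proof of Theorem~\ref{t2}, and with it that of Theorem~\ref{t1}. \qed

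\end{document}
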